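\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\1{\mathbf 1}
\def\ee{\mathbf e}
\let\e=\varepsilon
\let\vt=\vartheta
\let\mc=\mathcal
\let\les=\lesssim
\let\ges=\gtrsim
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf The position of the Fisher-KPP front\\ induced by a line with fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the level sets of a Fisher-KPP invasion in the presence of a line with fast diffusion, up to an error that is bounded uniformly in time and direction. The result covers all values of the parameters. The level sets lag behind the asymptotic expansion shape by a logarithmic term. When the line enhances the propagation, its normalised coefficient is $2$, $1$, $1/2$ or $3/2$, according to the direction. At the threshold for enhancement, an exponent depending on the exchange rates appears. We also identify the limiting profile of the front away from the line.
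\end{abstract}

\section{Introduction}

Berestycki, Roquejoffre and Rossi \cite{BRR1} proposed the following model for an invasion assisted by a line of fast diffusion. A population of density $v$ diffuses and reproduces in the half-plane $\Omega=\R\times(0,\infty)$, called the field. It exchanges individuals with a population of density $u$ that diffuses on the boundary, called the road:
\begin{equation}\label{sys}
\begin{cases}
\partial_tu-D\partial_{xx}u=\nu v|_{y=0}-\mu u,& x\in\R,\ t>0,\\
\partial_tv-d\Delta v=f(v),& z=(x,y)\in\Omega,\ t>0,\\
-d\partial_yv|_{y=0}=\mu u-\nu v|_{y=0},& x\in\R,\ t>0.
\end{cases}
\end{equation}
The constants $d,D,\mu,\nu$ are positive. The function $f\in C^1([0,\infty))$ vanishes at $0$ and $1$, is positive in $(0,1)$, is negative in $(1,\infty)$, and satisfies $f(s)\le f'(0)s$. Initial data are continuous, nonnegative, compactly supported and not identically zero. We also impose a condition of Bramson's type \cite{Br}:
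\begin{equation}\label{bram}
f(s)\ge f'(0)s-Cs|\log s|^{-k}\quad\text{for }0<s<1/2,\qquad\text{with some }k>2.
\end{equation}
It holds whenever $f'$ is H\"older continuous at $0$.

Let $c_K=2\sqrt{df'(0)}$ and $\ee(\vt)=(\sin\vt,\cos\vt)$. The main theorem of \cite{BRR2} provides a spreading speed $w_*(\vt)$ in each direction $\ee(\vt)$, $|\vt|\le\pi/2$. If $D\le2d$, then $w_*\equiv c_K$. If $D>2d$, there is a critical angle $\vt_0\in(0,\pi/2)$ such that $w_*=c_K$ for $|\vt|\le\vt_0$ and $w_*>c_K$ otherwise. Thus the level sets lie at distance $w_*(\vt)t+o(t)$ from the origin. Henderson and Lam \cite{HL} recovered this by a Hamilton-Jacobi method, described the optimal paths and treated conical fields; see also \cite{Du,Zh} for other geometries and for periodic media. To our knowledge, $o(t)$ is the best precision available for \eqref{sys}, even along the road.

Our purpose is to replace $o(t)$ by an explicit term plus $O(1)$. In a fixed direction the answer is as follows.

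\begin{theorem}\label{t1}
For each $\vt$ there is $\lambda(\vt)>0$ with the following property. For $\theta\in(0,1)$ and large $t$, the equation $v(t,r\ee(\vt))=\theta$ has solutions $r>0$, and all of them satisfy
$$r=w_*(\vt)t-\frac{\kappa(\vt)}{\lambda(\vt)}\log t+O(1).$$
If $D>2d$, the coefficient is given by
$$\begin{array}{c|cccc}
&|\vt|<\vt_0&|\vt|=\vt_0&\vt_0<|\vt|<\pi/2&|\vt|=\pi/2\\ \hline
\kappa(\vt)&2&1&1/2&3/2
\end{array}$$
If $D\le2d$ then $\kappa=2$, except that $\kappa(\pm\pi/2)=3$ when $D<2d$.
\end{theorem}

Since $\kappa$ jumps, this expansion cannot be uniform in $\vt$. Our main result, Theorem~\ref{main}, resolves all the transition layers and is uniform.

Section \ref{s:main} contains the statements, the definition of $\lambda$ and a discussion. Section \ref{s:waves} introduces the planar waves and the diffusion processes attached to them. We estimate the solution in the field in Section \ref{s:field}, and near the road in Section \ref{s:road}. The main theorem is proved in Section \ref{s:proof}, and the profile is identified in Section \ref{s:profile}. The appendix contains the survival estimates used in Section \ref{s:road}.

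\section{Statement of results and discussion}\label{s:main}

\subsection{The main result and a consequence}

By \cite{BRR2}, $w_*(\vt)$ is the least $c$ for which the linearisation of \eqref{sys} at zero has a positive solution whose components are multiples of $e^{-p\cdot(z-ct\ee(\vt))}$. At that speed the vector $p=p(\vt)$ is unique. Set
$$\lambda(\vt)=p(\vt)\cdot\ee(\vt),\qquad b(\vt)=1-\frac{d|p(\vt)|^2}{f'(0)},\qquad
\sigma=\frac2\pi\arctan\frac{\nu c_K}{\mu d}\in(0,1).$$
We have $b=0$ where $w_*=c_K$, and $b>0$ elsewhere. For $t\ge1$ define
$$\Pi(t,\vt)=\begin{cases}
t^{-2}\,(\cos\vt+t^{-1})&\text{if }D<2d,\\[2pt]
t^{-2}\,\min\{1+t\cos\vt,\ 1/\cos\vt\}^{\sigma}&\text{if }D=2d,\\[2pt]
t^{-2}\,(\vt_0-|\vt|+t^{-1/2})^{-2}&\text{if }D>2d,\ |\vt|\le\vt_0,\\[2pt]
t^{-1/2}\,(|\vt|-\vt_0+t^{-1/2})(\cos\vt+t^{-1})&\text{if }D>2d,\ |\vt|>\vt_0,
\end{cases}$$
and
$$r_*(t,\vt)=w_*(\vt)t+\frac{\log\Pi(t,\vt)}{\lambda(\vt)}.$$

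\begin{theorem}\label{main}
For $z=(x,y)=r\ee(\vt)\in\overline\Omega$, let $\xi=\lambda(\vt)(r-r_*(t,\vt))$. There are positive constants $C,t_0,\xi_0$, independent of $\vt$, such that the following hold.
\begin{enumerate}
\item[(i)] {\em(Position).} We have $v(t,z)\le Ce^{-\xi/2}$ for $t\ge t_0$, and
$$\lim_{L\to\infty}\ \limsup_{t\to\infty}\ \sup_{\{z\,:\ \xi\le-L\}}|v(t,z)-1|=0.$$
The same holds for $\mu u/\nu$ on the road.
\item[(ii)] {\em(Decay ahead of the front).} If $t\ge t_0$ and $\xi_0\le\xi\le\log y$, then
$$C^{-1}\le\frac{v(t,z)}{\min\{\xi,1/b(\vt)\}\,e^{-\xi}}\le C.$$
\end{enumerate}
\end{theorem}

Thus every level set stays at bounded distance from the curve $r=r_*(t,\vt)$, and Theorem~\ref{t1} follows. No curve independent of the initial datum can be accurate up to $o(1)$, since the datum can be translated along the road. Part (ii) leads to the shape of the front.

\begin{theorem}\label{profile}
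Assume also that $f'(1)<0$. Let $t_j\to\infty$, and let $z_j=(x_j,y_j)$ satisfy $y_j\to\infty$, $z_j/|z_j|\to\ee(\vt)$ and $v(t_j,z_j)\to\theta\in(0,1)$. Put $p=p(\vt)$ and $c=d|p|+f'(0)/|p|$. Then, locally uniformly in $(t,z)$,
$$v(t_j+t,z_j+z)\to\Phi\Big(\frac p{|p|}\cdot z-ct\Big),$$
where $d\Phi''+c\Phi'+f(\Phi)=0$, $\Phi(-\infty)=1$, $\Phi(0)=\theta$ and $\Phi(+\infty)=0$.
\end{theorem}

In the enhanced directions $c>c_K$, so compactly supported data generate waves of non-minimal speed. This confirms the decay rate predicted in \cite[Section 2.2]{BRR2}.

\subsection{Discussion and comments}

Without a road, the coefficient $\kappa$ equals $3/2$ on the line (Bramson \cite{Br}; see \cite{HNRR} for a PDE proof). In $\R^N$ it equals $(N+2)/2$ (G\"artner \cite{Ga}; see also \cite{Dc,RRR}, and \cite{Sh} for periodic media). Already on the line, the restriction $k>2$ in \eqref{bram} is necessary: Bouin and Henderson \cite{BH} showed that the delay changes when $k\le2$. Changes of the coefficient between regimes are known for one-dimensional shifting environments \cite{LW} and for two-type branching Brownian motion \cite{BM,MR}. Directional delays caused by a semipermeable interface are studied in \cite{Wa}.

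The table in Theorem \ref{t1} has a simple heuristic reading. The linearised problem contributes a factor $t^{-1}$ if the optimal path stays in the field. It contributes $t^{-1/2}$ if the path follows the road for a while, and also at the critical angle. Saturation costs another factor $t^{-1/2}$ for each end of the path that runs along the front. For $|\vt|<\vt_0$, and along the road, both ends do so. In the other enhanced directions the path overtakes the front on the road and is caught only at the final time \cite{HL}, so neither end does. At the critical angle only the final end does.

The threshold $D=2d$ is different. At large scales, in the moving frame, the road acts as an oblique derivative condition on one side of a quadrant. The exponents of this problem and of its adjoint are $1+\sigma$ and $1-\sigma$. Their sum does not depend on $\sigma$, which is therefore invisible in every fixed direction. However, at distance $t^\gamma$ from the road, $0<\gamma<1$, the coefficient of the delay is $2-\sigma\min\{\gamma,1-\gamma\}$.

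The proof borrows several ideas. Absorbing barriers and conditioned Brownian bridges come from \cite{Br,Ga,HNRR}. Lemma \ref{mass} is inspired by the exponential moment identities of Berestycki, Brunet and Derrida \cite{BBD}. The homogeneous harmonic functions of the appendix are those used for oblique reflection in a wedge by Varadhan and Williams \cite{VW}. Section \ref{s:profile} follows the sliding argument of Berestycki and Hamel \cite{BHa}. We do not address the convergence of the $O(1)$ term, nor the profile at bounded distance from the road.

\section{Planar waves and the associated diffusions}\label{s:waves}

Replace $u$ by $\mu u/\nu$, and rescale time and space so that $d=f'(0)=1$. With renamed constants, the system becomes
$$u_t-Du_{xx}=\mu(v-u),\qquad v_t-\Delta v=f(v),\qquad -v_y=\nu(u-v)\ \text{ at }y=0,$$
and $\tan(\sigma\pi/2)=2\nu/\mu$. We may assume $k<3$ and, by symmetry, consider only $\vt\ge0$. The symbols $\les,\ges,\asymp$ and $O(\cdot)$ involve constants that depend on the problem, on the initial datum and on previously fixed constants. They never depend on the time, the direction or the scale $R$.

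We regard $U=(u,v)$ as one function on the disjoint union of the road and $\overline\Omega$, with $y=0$ on the road. We write $\av g$ for the integral of $g$ against the measure $\mathfrak m$ equal to $dx\,dy$ in the field and to $(\nu/\mu)dx$ on the road. By \cite{BRR1}, the comparison principle holds, $U$ is bounded and positive for $t>0$, and every nontrivial bounded nonnegative solution tends to $1$ locally uniformly.

Let $q=1-f(v)/v\ge0$ in the field and $q=0$ on the road. Condition \eqref{bram} is used only for lower bounds, in the following form, where $c>0$ is fixed:
\begin{equation}\label{omega}
v\les e^{-cs}\quad\Longrightarrow\quad q\les\omega(s):=(1+s^+)^{-k}.
\end{equation}

\subsection{Exponential solutions}

For $p=(\alpha,\beta)$ with $\beta\ge0$, put
$$\Lambda_p(t,z)=p\cdot z-(1+|p|^2)t,\qquad b=1-|p|^2,\qquad V_p=e^{\Lambda_p}U.$$
Let $J$ equal $1$ in the field and $1+\beta/\nu$ on the road. Then $Je^{-\Lambda_p}$ is a supersolution of the linearised system if
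$$G(\beta):=1+\beta^2+\frac{\mu\beta}{\nu+\beta}\ge(D-1)\alpha^2,$$
and a solution in case of equality. Comparison gives, for bounded $p$ satisfying this inequality,
\begin{equation}\label{apriori}
V_p\les1;\qquad\text{in particular}\quad U\les e^{Ct-5|z|}.
\end{equation}
The second bound makes a region $|z|\ge C'(1+t)$ negligible in all the integrals below.

Suppose $D>2$. Let $\beta(\alpha)=G^{-1}((D-1)\alpha^2)$ for $\alpha\ge(D-1)^{-1/2}$, and $\beta(\alpha)=0$ for smaller $\alpha\ge0$. Put
$$H(\alpha)=1+\alpha^2+\beta(\alpha)^2,\qquad\gamma=\alpha H'-H.$$
A subscript $\alpha$ refers to $p=(\alpha,\beta(\alpha))$. Since $G$ is an increasing concave function of $\beta^2$, the function $\beta(\alpha)^2$ is convex, so $H''\ge2$. Where $\beta>0$ we have
$$\alpha\beta'=2G/G'>\beta,\qquad\gamma=-b+2\beta(\alpha\beta'-\beta),\qquad\gamma'=\alpha H''>0.$$
Define $\alpha_0=\sin\vt_0$ by $H(\alpha_0)=2$, that is, by $b=0$. Then $\gamma$ has a unique zero $\alpha_*\in((D-1)^{-1/2},\alpha_0)$, and we set $c_*=H'(\alpha_*)=H(\alpha_*)/\alpha_*$. For $\alpha\in[\alpha_*,\alpha_0]$ define $w$ and $\vt$ by
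\begin{equation}\label{path}
w\,\ee(\vt)=\frac b{b+\gamma}\,(H'(\alpha),0)+\frac\gamma{b+\gamma}\,2p.
\end{equation}
We have $\tan\vt=\alpha/\beta+(b/2\beta)(H'/\gamma)$. The functions $\alpha/\beta$, $b/\beta$ and $H'/\gamma$ have negative derivatives, and $\cot\vt$ has a simple zero at $\alpha_*$. Hence $\alpha\mapsto\vt$ is a decreasing diffeomorphism onto $[\vt_0,\pi/2]$, and
\begin{equation}\label{sizes}
b\asymp\vt-\vt_0,\qquad\gamma\asymp\alpha-\alpha_*\asymp\cos\vt.
\end{equation}
This defines $w(\vt)$ and $p(\vt)$ for $\vt\ge\vt_0$. For $\vt\le\vt_0$, and for all $\vt$ if $D\le2$, let $w=2$ and $p(\vt)=\ee(\vt)$. In every case \eqref{apriori} applies to $p(\vt)$, and $1\les|p(\vt)|\le1$. We prove Theorem~\ref{main} with these definitions. It then follows that $w=w_*$, and hence that $p$ and $\vt_0$ are those of \cite{BRR2}.

Both $\Lambda_{p(\vt')}(1,w(\vt)\ee(\vt))$ and its derivative in $\vt'$ vanish at $\vt'=\vt$. Consequently, at $z=r\ee(\vt)$,
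\begin{equation}\label{swap}
\xi=\Lambda_{p(\vt)}-\log\Pi,\qquad
|\Lambda_{p(\vt')}-\Lambda_{p(\vt)}|\les t|\vt-\vt'|^2+|\vt-\vt'|\,|r-w(\vt)t|.
\end{equation}
A subscript $*$ on $p,\Lambda,V$ refers to $p(\pi/2)$. We use the following exponents, which satisfy $n=1+(a+a')/2$:
$$\begin{array}{c|ccc}
&a&a'&n\\ \hline
D<2&2&2&3\\
D=2&1+\sigma&1-\sigma&2\\
D>2&2&-1&3/2
\end{array}\qquad\qquad \zeta:=\Lambda_*+n\log t.$$

\subsection{Feynman-Kac formulas}\label{s:fk}

The diffusion and exchange terms of the system generate an $\mathfrak m$-symmetric Markov process. We use its Doob transforms by exponential solutions. Take $p=(\alpha,\beta(\alpha))$ with $\alpha\in[\alpha_*,\alpha_0]$ if $D>2$, and $p=(1,0)$ if $D\le2$. The process $Z_s=(x_s,Y_s)$ has the following law $\P^\pm$.

The component $Y$ has generator $\partial_{yy}-2\beta\partial_y$ and is reflected at $0$. It enters the road at rate $\nu+\beta$ per unit of local time, and leaves it at rate $\mu\nu/(\nu+\beta)$. Let $O_s$ be the time spent on the road up to time $s$, and $A_s=s+(D-1)O_s\asymp s$. With $B$ a standard Brownian motion independent of $Y$,
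\begin{equation}\label{gauss}
x_s=x_0\pm2\alpha A_s+B(2A_s).
\end{equation}
For stopping times $\tau\le t$, the Feynman-Kac formula gives
\begin{equation}\label{back}
(V_p/J)(t,z)=\E_z^-\Big[(V_p/J)(t-\tau,Z_\tau)\,e^{-\int_0^\tau q(t-s,Z_s)ds}\Big].
\end{equation}
Dually, let $\psi_\alpha=Je^{\alpha x-\beta y-(1+|p|^2)t}$. Then $U\psi_\alpha\,\mathfrak m$ is the distribution at time $t$ of the $\P^+$ process, started from the corresponding finite measure at time $0$ and killed at rate $q$. We call it the {\em forward process}. If $D<2$, both statements require an additional killing on the road, at rate $2-D$.

If $D>2$, the process $Y$ is reversible, with invariant law proportional to $J^2e^{-2\beta y}$ times the $y$-part of $\mathfrak m$. The entrances to the road cut the path into independent identically distributed cycles, whose durations and oscillations have exponential moments. The invariant probability of the road is $2\beta/G'(\beta)$, so the mean growth rate of $2\alpha A_s$ is $H'(\alpha)$. We use the following standard consequences, all uniform in $\alpha$. Started from height $y$, the law of $Y_s$ is within $Ce^{\beta y-cs}$ of equilibrium in total variation, and $\E Y_s\les1+y$. Started from the road, the probability of being on the road is at all times at least its invariant value, and
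\begin{equation}\label{doob}
\E\sup_{s'\le s}\tilde A_{s'}^2\les s,\qquad\text{where }\tilde A_s:=2\alpha A_s-H'(\alpha)s.
\end{equation}

\subsection{Decay of weighted masses}

The next lemma extracts a factor $t^{-1/2}$ from the saturation.

\begin{lemma}\label{mass}
Given weights $\Psi_\e(t,z)\ge0$, $0\le\e\le\e_0$, set
$$\rho=U\Psi_0,\qquad\mc E=\log(2+t)+\log^+\frac1\rho,\qquad
F_\e(t)=\av{U\Psi_\e}(t)+\int_0^t\av{qU\Psi_\e}.$$
Assume that $F_0$ is nondecreasing and that, for some $K$ and $I\ge1$,
\begin{gather*}
\rho\le Ke^{Kt-|z|},\qquad U\Psi_\e\le\rho\,e^{K\e\mc E-\e^2t},\\
F_0(0)+\int_0^\infty\log(2+t)\,dF_0\le I,\qquad F_0-F_\e\le\e I.
\end{gather*}
Then $\av\rho(t)\les I(1+t)^{-1/2}$ and $\int_0^\infty\av{q\rho\,\mc E}\les I$, with constants independent of $I$.
\end{lemma}

\begin{proof}
Let $M=\av\rho$, $S(T)=\int_0^T\log(2+t)\av{q\rho}\,dt$ and $\mc B=\{\rho<(2+t)^{-10}\}$. The first assumption gives $\av{\rho^{1/2}\1_{\mc B}}\les(2+t)^{-3}$. Take $T$ large and $\e=T^{-1/2}$. We have $\mc E\le11\log(2+t)$ outside $\mc B$, and $\mc E\le2\log(1/\rho)$ on $\mc B$. Hence, for $t\le T$,
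$$\rho\,(e^{K\e\mc E}-1)\les\e\rho\log(2+t)+\e\rho^{1/2}\1_{\mc B}.$$
Now consider the identity
$$\av{U(\Psi_0-\Psi_\e)}(T)=F_0(T)-F_\e(T)+\int_0^T\av{qU(\Psi_\e-\Psi_0)}.$$
The left side is at least $M(T)/2-C\e$, because $\e^2T=1$. The right side is at most $C\e(I+S(T))$. So $M(T)\les(I+S(T))(1+T)^{-1/2}$. This also holds for bounded $T$, since $M\le F_0\les I$. As $\av{q\rho}\,dt=dF_0-dM$, integration by parts gives
$$S(T)\les I+\int_0^T\frac{M(t)}{2+t}\,dt\les I+\int_0^T\frac{S(t)}{(1+t)^{3/2}}\,dt.$$
Gronwall's lemma yields $S\les I$, and both conclusions follow.
\end{proof}

\section{Estimates in the field}\label{s:field}

In this section $1\les|p|\le1$ and we omit the subscript $p$. In the field,
$$\mc PV=-qV,\qquad\mc P\Lambda=-b,\qquad\text{where }\mc P=\partial_t+2p\cdot\nabla-\Delta.$$

\subsection{The layer around the front}

The two lemmas below turn bounds on $V$ at a scale $R$ into bounds at the front.

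\begin{lemma}\label{up}
Let $R\ge1$. Suppose that the cylinder
$$\mc Q=\{(t,z'):\ T-R^2\le t\le T,\ |z'-z+2p(T-t)|\le R\}$$
lies in the field and that $V\le M$ there. Then, for every $m\le\Lambda(T,z)$,
$$V(T,z)\les e^m+M\min\{1,(b+R^{-1})(\Lambda(T,z)-m)\}.$$
\end{lemma}

\begin{proof}
Let $\theta=(b+R^{-1})/|p|^2$. In $\mc Q\cap\{0<\Lambda-m<1/\theta\}$ we have
$$\mc P(1-e^{-\theta(\Lambda-m)})=\theta(\theta|p|^2-b)e^{-\theta(\Lambda-m)}\ge e^{-1}R^{-2}.$$
For large $C$, the function
$$Ce^m+CM(1-e^{-\theta(\Lambda-m)})+MR^{-2}\big(|z'-z+2p(T-t)|^2+T-t\big)$$
is therefore a supersolution of $\mc P$ in this set. It dominates $V$ on the parabolic boundary, because $V\le\min\{M,e^\Lambda\sup U\}$. The maximum principle concludes the proof.
\end{proof}

\begin{lemma}\label{low}
Fix $K\ge1$. Let $R\ge1$ and $\tau=T-t_1\ge R^2/K$, and let $z_1=(x_1,y_1)$ and $z=(x,y)$ satisfy
$$y_1\ge R/K,\qquad y\ge\tau/(KR),\qquad|z-z_1-2p\tau|\le K\sqrt\tau.$$
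Suppose that $V(t_1,\cdot)\ge M$ on $B(z_1,R/K)$ and that $h:=\Lambda(t_1,z_1)-\log M$ lies in $[R/K,K\tau]$. Define $m$ by $e^m=MR^2h/\tau^2$. There is $c=c(K)>0$ such that
$$V(T,z)\ge c\,e^m\min\{h',\tau/h\}\qquad\text{if }\ h':=\Lambda(T,z)-m\in[1,c\tau/R].$$
\end{lemma}

\begin{proof}
Write $s=t-t_1$ and $\Xi=\Lambda-(1-s/\tau)\log M-(s/\tau)m$. Let $\underline v\le v$ solve the field equation in $\{y>0,\ \Xi>0\}$, with zero boundary values and with datum $Me^{-\Lambda}\1_{B(z_1,R/2K)}$ at time $t_1$. On this ball $\Xi\asymp h$.

Along a planar Brownian bridge, $\Xi$ is a one-dimensional bridge. If it goes from $h_1>0$ to $h_2>0$ in time $s$, it stays positive with probability
\begin{equation}\label{ballot}
1-e^{-h_1h_2/(|p|^2s)}\asymp\min\{1,h_1h_2/s\}.
\end{equation}
Hence $e^\Lambda\underline v\le M$ always, and $e^\Lambda\underline v\les e^m\Xi$ for $s\ge\tau/2$. Moreover $-C\le\log M-m\le C\log(2+\tau)$. It follows that
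\begin{equation}\label{under}
\underline v\le(2+s)^Ce^{-\Xi}\ \text{ for }s\le\tau/2,\qquad
\underline v\les e^{-\Xi/2}\ \text{ for }s\ge\tau/2.
\end{equation}

Represent $e^\Lambda\underline v$ at $(T,z)$ by bridges issued from the ball. The heat kernel of $\mc P$ between their endpoints is $\ges1/\tau$, and $(MR^2/\tau)\min\{1,hh'/\tau\}=e^m\min\{h',\tau/h\}$. By \eqref{ballot}, it therefore suffices to prove the following claim. Conditionally on $\Xi>0$, with probability $\ges1$ the bridge stays in $y>0$ and the integral of $1-f(\underline v)/\underline v$ along it is $\les1$.

Under this conditioning, $\Xi$ is a three-dimensional Bessel bridge. Thus
$$\Xi_s=|(1-s/\tau)\mathbf a+(s/\tau)\mathbf a'+W_s|,$$
where $\mathbf a\in\R^3$ has length $\Xi_0$, the random vector $\mathbf a'$ has length $h'$, and $W$ is an independent centred Brownian bridge in $\R^3$. So $\Xi_s$ differs from its linear interpolation by at most $|W_s|+2h's/\tau$. The coordinate orthogonal to $p$ is an independent Brownian bridge.

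The segment joining the endpoints has height $y\ges R+s/R$. For any fixed $\eta>0$, a centred bridge stays within $\eta(R+s/R)$ of zero with probability $\ges1$. Indeed, it can be written as $(1-s/\tau)B(s\tau/(\tau-s))$, and the event $\{|B(s')|\le\eta(R+s'/R)\text{ for all }s'\}$ has a positive probability that does not depend on $R$. For small $c$, the conditioned bridge thus avoids the road with probability $\ges1$.

Finally, $W_s$ is a Gaussian vector with variance $\asymp\hat s:=\min\{s,\tau-s\}$. Since $k<3$,
$$\E\,\omega\big(\Xi_s-C\log(2+\hat s)\big)\les(1+\hat s)^{-k/2}.$$
By \eqref{omega}, \eqref{under} and $k>2$, the integral in the claim has bounded expectation. Markov's inequality proves the claim.
\end{proof}

\subsection{The directions without enhancement}

For $p=(\alpha,\beta)$ with $|p|=1$, $\alpha\ge0$ and $\beta>0$, we measure the contribution of the road by
$$I_p=1+\int_0^\infty\!\!\int_\R u(t,x)\,e^{\alpha x-2t}\big(1+\sqrt t+(\alpha x-2t)^+\big)\,dx\,dt.$$
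By Duhamel's formula for the equation of $u$, the same integral with $v(t,x,0)$ in place of $u$ is $\les I_p$.

\begin{lemma}\label{bulk}
If $\beta^2t\ge1$ and $\frac32\beta t\le y\le3\beta t$, then $V(t,z)\les\beta I_p\,t^{-3/2}$.
\end{lemma}

\begin{proof}
With $r=1-\e\ge1/2$, let $\Psi_\e$ vanish on the road and equal
$$e^{r\alpha x-(1+r^2)t}\,\frac{\sinh(r\beta y)}{r\beta}$$
in the field. Then $\Psi_0\asymp e^\Lambda\min\{y,1/\beta\}$ and $\Psi_\e\le\Psi_0e^{\e(2-\Lambda)-\e^2t}$. We have $-\Lambda\les\mc E$, because $\rho\les ye^\Lambda$ and, by \eqref{apriori}, $\log(1+y)\les\mc E$. Green's formula gives
$$F_\e(t)=F_\e(0)+\int_0^t\!\!\int_\R V(s,x,0)\,e^{-\e\Lambda-\e^2s}\,dx\,ds.$$
Since $1-e^{-\e\Lambda-\e^2s}\le\e(\Lambda^++\sqrt s)$, Lemma \ref{mass} applies with $I=CI_p$. Hence $\av{U\Psi_0}(t/2)\les I_pt^{-1/2}$.

Now represent $V$ on the time interval $[t/2,t]$ by the kernels of $\mc P$ in the half-plane. The Dirichlet heat kernel at time $t/2$ is $\les t^{-1}\min\{1,yy'/t\}\les\beta t^{-1}\min\{y',1/\beta\}$. For $s\le t/2$, the Poisson kernel is $\les ys^{-2}e^{-y^2/36s}\les\beta/t$, because $y-2\beta s\ge y/3$ and $y^2\ge t$. Therefore
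$$V(t,z)\les\frac\beta t\Big(\av{U\Psi_0}(t/2)+\int_{t/2}^t\!\int_\R V(s,x,0)\,dx\,ds\Big)\les\beta I_p\,t^{-3/2}.\qedhere$$
\end{proof}

\section{Estimates near the road}\label{s:road}

\subsection{The case $D>2$}

Here $X=x-c_*t$ and $\psi_*=\psi_{\alpha_*}$. For $\alpha\in[\alpha_*,\alpha_0]$ we write $\e=\alpha-\alpha_*$.

\begin{lemma}\label{fastup}
For $t\ge1$,
\begin{gather}
V_\alpha(t,z)\les t^{-1/2}\big(\e+t^{-1/2}+y/t\big),\label{f1}\\
V_*(t,z)\les t^{-3/2}(1+y+\zeta^+).\label{f2}
\end{gather}
Moreover $I_{p(\vt)}\les(\vt_0-\vt)^{-2}$ for $0\le\vt<\vt_0$.
\end{lemma}

\begin{proof}
Let $M_\alpha=\av{U\psi_\alpha}$. The function $\rho=U\psi_*$ satisfies $\rho\les\min\{e^{\alpha_*X},e^{-2\beta(\alpha_*)y}\}$, so $1+X^-+y\les\mc E$. Also $H(\alpha')-c_*\alpha'\ge(\alpha'-\alpha_*)^2$. Hence Lemma \ref{mass} applies to the weights $\Psi_{\e'}=\psi_{\alpha_*-\e'}$, for which $F_{\e'}$ is constant in time. It gives $M_{\alpha_*}\les(1+t)^{-1/2}$ and $\int_0^\infty\av{q\rho\,\mc E}\les1$. For $t\le\e^{-2}$ we deduce
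\begin{align*}
M_\alpha(t)-M_{\alpha_*}(t)&=O(\e)+\int_0^t\av{qU(\psi_*-\psi_\alpha)}\,ds\\
&\les\e+\int_0^t\av{q\rho\,(\e\mc E+\e^2s)}\,ds\les\e+\e^2\int_0^tM_{\alpha_*}\les\e.
\end{align*}
Since $M_\alpha$ is nonincreasing, $M_\alpha(t)\les\e+t^{-1/2}$ for all $t$.

Let $\bar V(t,y)=\int V_\alpha\,dx$, which is bounded by \eqref{back}. Given $Y$, the variable $x_t$ has density $\les t^{-1/2}$. Using the convergence of $Y$ to equilibrium, we get
$$V_\alpha(2t,z)\les t^{-1/2}\,\E_y\bar V(t,Y_t)\les t^{-1/2}\big(M_\alpha(t)+\min\{1,e^{\beta y-ct}\}\big),$$
which implies \eqref{f1}.

For \eqref{f2}, use \eqref{back} from time $T$. Stop at the first entrance to the road with $\Lambda_*<-\frac32\log T$, or else after time $T/2$. In the first case $V_*\les T^{-3/2}$. The second case has probability $\les(1+y+\zeta^+)T^{-1/2}$, by Lemma \ref{walk}(i). Now \eqref{f1} and $\E Y_{T/2}\les1+y$ give \eqref{f2}.

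Finally let $\alpha=\sin\vt<\alpha_0$. Testing against the dual supersolution $Je^{\alpha x-\beta(\alpha)y-H(\alpha)t}$ gives $\int ue^{\alpha x}dx\les e^{H(\alpha)t}$. By convexity, $2-H(\alpha)\ges\vt_0-\vt$. Thus $I_p\les1+\int_0^\infty(1+t)e^{-c(\vt_0-\vt)t}dt$.
\end{proof}

\begin{lemma}\label{fastlow}
The following bounds hold on the road.
\begin{enumerate}
\item[(i)] There is $K_0$ such that $V_\alpha(t,x)\ges\e t^{-1/2}$ if $\e^2t\ge K_0$ and $|x-H'(\alpha)t|\le\sqrt t$.
\item[(ii)] For fixed $K$ and large $t$, $V_*(t,x)\ges t^{-3/2}(1+\zeta)$ if $0\le\zeta\le K\sqrt t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $R=K_1/\e$ with $K_1$ large, and $K_0=4K_1^2$, so that $R^2\le t/4$. We have $q\les\omega(X)$, and at time $1$ the forward process charges the segment $0\le X\le1$ of the road. By Lemma \ref{walk}(ii), a mass $\ges1/R$ of the forward process with parameter $\alpha_*$ is on the road, with $X\in[R,2R]$, at a stopping time $\tau\le R^2$. At such points $\psi_\alpha\asymp\psi_*$, so the same is true with parameter $\alpha$. It remains to show that this process, restarted from such a point $x_1$, has density $\ges t^{-1/2}$ at the point $x$ of the road after the time $t'=t-\tau$.

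Fix a small $\eta>0$. Apply \eqref{doob} at the times $2^jR/\e$, $j\ge0$, and sum. This shows that $|\tilde A_s|\le\eta(R+\e s)$ for all $s$, except with probability $\le C/(\eta^2K_1)$. So for $K_1$ large, with probability $\ges1$, this bound holds, $|\tilde A_{t'}|\le K_1\sqrt t$, and $Y_{t'}$ is on the road. Condition on such a path $Y$. As $x-x_1-H'(\alpha)t'=O(\sqrt t)$, the Gaussian variable $x_{t'}$ has density $\ges t^{-1/2}$ at $x$.

Given also $x_{t'}=x$, the position $x_s$ is $x_1+(A_s/A_{t'})(x-x_1)$ plus a centred Brownian bridge in the clock $2A_s$. The first term is within $C\eta(R+\e s)$ of the linear interpolation between $x_1$ and $x$. Along this interpolation $X\ge R+\e s$, because $H'(\alpha)-c_*\ge2\e$. The bridge stays above $-(R+\e s)/4$ with probability at least $1-e^{-cR\e}\ge1/2$. In that case $X\ge(R+\e s)/2$ throughout, and $\int q\les R^{1-k}/\e\les1$. This proves (i).

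(ii) Use \eqref{back} from time $T$, and put $X'=X+\frac3{2\alpha_*}\log T$. By \eqref{f2}, $q\les\omega(X')$ during $[T/2,T]$. Apply Lemma \ref{walk}(ii) with $R=K_2\sqrt T$, $K_2$ large, and $\eta=1/(2K_2^2)$. With probability $\ges(1+\zeta)T^{-1/2}$ and bounded killing, the process reaches a point $x'$ of the road with $X'\in[R,2R]$, at a time $s\in[T/2,T]$. Define $\alpha$ by $H'(\alpha)s=x'$. Then $\e\asymp K_2T^{-1/2}$, so (i) applies, and $V_*\asymp V_\alpha\ges1/T$ at that point.
\end{proof}

We now carry the bound (i) into the field.

\begin{lemma}\label{cross}
There is $K_3$ with the following property. Let $R\ge K_3$, $s_0\ge K_3R$ and $\e^2s_0\ge K_3$. Set $t_1=s_0+R^2$ and $z_1=(H'(\alpha)s_0,0)+2pR^2$. If $\Lambda_\alpha(t_1,z_1)\ge K_3R$, then $V_\alpha(t_1,\cdot)\ges\e t_1^{-1/2}$ on $B(z_1,R)$.
\end{lemma}

\begin{proof}
Start the $\P^-$ process in the ball, and stop it at its entrance time $\tau$ to the road. The constants in this proof do not depend on $K_3$. With probability at least $1/2$, $\tau=R^2+O(R)$ and $Y_s=y_1-2\beta s+O(R)$ for $s\le\tau$. Condition on such a path $Y$. Then $s_1=t_1-\tau\asymp s_0$, and $x_\tau$ is Gaussian with variance $2\tau$ and mean $H'(\alpha)s_1+O(R)$. It falls within $\min\{\sqrt{s_1},R\}$ of $H'(\alpha)s_1$ with probability $\ges\min\{\sqrt{s_1}/R,1\}$. There $V_\alpha\ges\e s_1^{-1/2}$, by Lemma \ref{fastlow}(i).

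Given such an endpoint, with probability at least $1/2$ the path stays within $O(R)$ of $z_1-2ps$. Along this line $\Lambda_\alpha=\Lambda_\alpha(t_1,z_1)+bs\ge K_3R$. For $K_3$ large we thus have $\Lambda_\alpha\ge R$ along the path, and $\int q\les R^2\omega(R)\les1$. Formula \eqref{back} gives $V_\alpha\ges\e/\max\{R,\sqrt{s_0}\}$.
\end{proof}

\subsection{The case $D\le2$}

Here $p_*=(1,0)$, $X=\Lambda_*=x-2t$, and $V_*$ is the density of the forward process.

\begin{lemma}\label{slowup}
For $t\ge1$ we have $V_*(t,z)\les t^{-n}(1+y+\zeta^+)^a$. Moreover $I_p\les\beta^{a'-2}$.
\end{lemma}

\begin{proof}
Let $g_t(y,y')$ be the symmetric transition density of $Y$, killed on the road at rate $c_0=2-D$. In the field, its Laplace transform in time at $s^2$ is
$$\frac1{2s}\Big(e^{-s|y-y'|}+\frac{s-\theta}{s+\theta}\,e^{-s(y+y')}\Big),\qquad\theta=\frac{\nu(s^2+c_0)}{\mu+s^2+c_0}.$$
For $s\le1$ this is $\les1/s$, and by the road equation the same bound holds at the road state. Symmetry implies that $g_t(y,y)$ is nonincreasing in $t$ and that $g_t(y,y')^2\le g_t(y,y)g_t(y',y')$. Taking $s=t^{-1/2}$ gives $g_t\les t^{-1/2}$ for $t\ge1$. Conditioning on $Y$ in \eqref{back}, we obtain
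\begin{equation}\label{smooth}
\int V_*(2t,x,y)\,dx+t^{1/2}\sup_xV_*(2t,x,y)\les\av{g_t(y,\cdot)V_*(t,\cdot)}.
\end{equation}

{\em The case $D=2$.} Lemma \ref{wmass} and \eqref{smooth} give $V_*\les t^{-1-a'/2}$. Use \eqref{back} from time $T$, stopping when $X\le-2\log T$, or else after time $T/2$. In the first case $V_*\les T^{-2}$. By Lemma \ref{wedge}(i), the second has probability $\les(1+y+\zeta^+)^aT^{-a/2}$. This gives the pointwise bound.

The part $x\le t$ of the integral $I_p$ is bounded, by \eqref{apriori}. For $x\ge t$ we have $\alpha x-2t\le X-\beta^2t/2$. So Lemma \ref{wmass} yields
$$I_p\les1+\sum_{t=1,2,4,\dots}e^{-\beta^2t/2}\,t^{1-a'/2}\les\beta^{a'-2}.$$

{\em The case $D<2$.} For $c>0$, let $\phi_c$ equal $1+\nu cy/(\mu+c)$ in the field and $\mu/(\mu+c)$ on the road. Then $e^{-cO_s}\phi_c(Y_s)$ is a martingale. With $r=1-\e$ and $\e$ small, the weights
$$\Psi_\e=e^{rx-(1+r^2)t}\,\phi_{1-(D-1)r^2}(y)$$
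solve the adjoint linearised system. They satisfy $\Psi_0\asymp(1+y)e^X$ and $\Psi_\e\le\Psi_0e^{\e(C-X)-\e^2t}$. As in Lemma \ref{bulk}, $-X\les\mc E$, and Lemma \ref{mass} gives $\av{(1+y)V_*}\les t^{-1/2}$.

Next, $\E_ye^{-c_0O_t}\les(1+y)t^{-1/2}$. Indeed, either $O_t\ge t/2$, or the time spent in the field exceeds $t/2$. The second case contributes at most $\E_ye^{-c\ell}$, where $\ell$ is the local time of reflected Brownian motion at time $t/2$. Splitting the time into three equal parts, we deduce that $g_t(y,y')\les(1+y)(1+y')t^{-3/2}$. By \eqref{smooth},
$$\int V_*\,dx\les(1+y)t^{-2},\qquad V_*\les(1+y)t^{-5/2}.$$
Use \eqref{back} again, stopping when $X\le-3\log T$ or after time $T/2$. Given $Y$, the second case has probability $\les(\zeta^++O_{T/2})T^{-1/2}$, by \eqref{gauss} and the reflection principle. The martingale with $c=c_0/2$ then gives
$$V_*(T,z)\les T^{-3}+T^{-3}\,\E\big[(\zeta^++O_{T/2})(1+Y_{T/2})e^{-c_0O_{T/2}}\big]\les T^{-3}(1+y)(1+\zeta^+).$$
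Finally, \eqref{apriori} with $p=(1+t^{-1/2},0)$ gives $V_*\les e^{-X/\sqrt t}$ for large $t$. So the regions $X\ge t^{2/3}$ and $x\le t$ contribute $O(1)$ to $I_p$. The rest contributes $\les1+\int_1^\infty t^{-2+2/3}dt\les1$.
\end{proof}

\begin{lemma}\label{slowlow}
For each $K\ge1$ there is $r_0$ such that $V_*(t,z)\ges t^{-n}r^a$ whenever $r_0\le r\le\sqrt t$ and $\zeta,y\in[r/K,Kr]$.
\end{lemma}

\begin{proof}
We have $q\les\omega(X)$, and the forward process has a positive density at time $1$. Apply Lemma \ref{wedge}(ii) from a fixed unit square, with $R$ a small multiple of $\sqrt t$. A mass $\ges t^{-a'/2}$ reaches a region $X\asymp y\asymp\sqrt t$ before time $t/2$. In any square $[c\sqrt t,C\sqrt t]^2$ the process is a Brownian motion, and $tq\les1$. The Dirichlet heat kernel of such a square then gives, for each $K'$ and large $t$,
\begin{equation}\label{blob}
V_*(t,z)\ges t^{-1-a'/2}\qquad\text{if }X,y\in[\sqrt t/K',K'\sqrt t].
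\end{equation}
This proves the lemma for $r\ges\sqrt t$.

For smaller $r$, use \eqref{back} from time $T$. Apply Lemma \ref{wedge}(ii) in the coordinate $X'=X+n\log T$, with $LR^2=T/2$. Along the paths provided by that lemma, Lemma \ref{slowup} gives $v\les e^{-X'/2}$, so the killing is bounded. These paths have probability $\ges(r/\sqrt T)^a$, and they end where \eqref{blob} holds.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Since $\Pi\ges T^{-3}$, the bound $U(T,z)\les e^{-\xi/2}$ follows from \eqref{apriori} when $\xi\ge6\log T$. It is trivial when $\xi\le0$. We therefore consider large $T$ and $z=r\ee(\vt)$ with $0\le\xi\le6\log T$, so that $r=w(\vt)T+O(\log T)$.

Let $\delta=\cos\vt$ if $D\le2$, and $\delta=\vt_0-\vt$ if $D>2$. Fix a large constant $N$. We distinguish three regimes, and choose a vector $p$ in each.
\begin{enumerate}
\item[(a)] $\cos\vt\le NT^{-1/2}$. Take $p=p_*$. Here $\Pi\asymp T^{-n}(1+y)^{a-1}$.
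\item[(b)] $\delta>NT^{-1/2}$. Take $p=\ee(\vt)$. Here $\Pi\asymp T^{-2}\delta^{a'-1}$.
\item[(c)] The remaining directions, which occur only if $D>2$. Take $p=p(\max\{\vt,\vt_0\})$. By \eqref{sizes}, $y\asymp\e T$ and $\Pi\asymp\e T^{-1/2}(b+y^{-1/2})$, where $\e=\alpha-\alpha_*$.
\end{enumerate}
In each regime $b\asymp b(\vt)$, and \eqref{swap} gives $\Lambda_p(T,z)=\log\Pi+\xi+O(1)$.

\subsection{The upper bound}

We show that $V_p(T,z)\les\Pi(1+\xi)^2$, and that $V_p(T,z)\les\Pi\min\{1+\xi,1/b\}$ if $y$ is large and $\xi\le y$. This gives the upper bounds in Theorem \ref{main}. By Lemma \ref{up}, both inequalities hold as soon as $V_p\le M$ in a cylinder $\mc Q$, with $M(b+1/R)\les\Pi$.

In regime (a) we have $\zeta=\xi+(a-1)\log(1+y)+O(1)$. If $D>2$, the inequalities follow directly from \eqref{f2}. If $D\le2$, and $y$ is bounded or $\xi\ge y$, use Lemma \ref{slowup} directly. Otherwise that lemma allows $R=y/4N$ and $M=CT^{-n}y^a$.

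In regime (b), take $R=\sqrt T/10$. Lemmas \ref{fastup} and \ref{slowup} give $\beta I_p\les\delta^{a'-1}$, so Lemma \ref{bulk} allows $M=C\delta^{a'-1}T^{-3/2}$.

In regime (c), take $R$ a small multiple of $\sqrt y$. By \eqref{f1}, we can take $M=C\e T^{-1/2}$.

\subsection{The lower bound}

Assume that $y$ is large and $\xi_0\le\xi\le\log y$. In each regime we exhibit data for Lemma \ref{low} such that
\begin{equation}\label{goal}
MR^2h/\tau^2\asymp\Pi,\qquad\tau/R\ges\sqrt y,\qquad h/\tau\les b+y^{-1/2}.
\end{equation}
Then $h'=\xi+O(1)$, and for $\xi_0$ large the lemma gives the lower bound in part (ii) of the theorem.

\medskip
{\em Regime (a), $D\le2$.} Take $R=y/4N$ and $\tau=R^2\le T/2$. Let $z_1$ be the point of height $y$ with $\zeta(t_1,z_1)=y$. Lemma \ref{slowlow} gives $M\asymp T^{-n}y^a$, and $h\asymp y$.

\medskip
{\em Regime (a), $D>2$.} Take $R=\sqrt y$, $\tau=y/4\beta$ and $z_1=z-2p\tau$. Then $\zeta(t_1,z_1)=b\tau+O(\log y)\asymp y$. Start the $\P^-$ process in $B(z_1,R)$. With probability at least $1/2$, it enters the road within time $O(y)$ and stays until then within $O(\sqrt y)$ of $z_1-2ps$. Along such a path $\zeta\asymp y$, so the killing is bounded by \eqref{f2}. Lemma \ref{fastlow}(ii) and \eqref{back} give $M\asymp yT^{-3/2}$, and $h\asymp\tau$.

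\medskip
{\em Regime (b).} Take $R=2/\delta\le2\sqrt T/N$. We claim that one can choose $t_1\asymp R^2$ and $z_1=2pt_1+O(R)$ with $M\asymp R^{-2-a'}$ and $h\asymp R$. For bounded $R$, this follows from the positivity of $v$, with $M$ a small constant. For large $R$ and $D\le2$, apply \eqref{blob} with $t_1=R^2$ and $z_1=(2t_1+R,R)$. For large $R$ and $D>2$, apply Lemma \ref{cross} with $\alpha=\alpha_0$ and $s_0$ a large multiple of $R$. These two estimates concern $V_{p'}$, for a unit vector $p'$ with $|p'-p|\les1/R$. On the ball, $\Lambda_{p'}-\Lambda_p=(p'-p)\cdot z'=O(1)$, which proves the claim. For $N$ large we have $\tau\asymp T$, and \eqref{goal} follows. Note that $y\asymp\beta T\ges\tau/R$, as Lemma \ref{low} requires.

\medskip
{\em Regime (c).} Following \eqref{path}, write $T=s_*+2R^2$ with $s_*=bT/(b+\gamma)$. Then $R^2\asymp y$ and
$$z=(H'(\alpha)s_*,0)+4pR^2+O(R).$$
Take $s_0=s_*+K_4R$, with $t_1$ and $z_1$ as in Lemma \ref{cross}. We get $\tau=R^2-K_4R$, $z-z_1-2p\tau=O(R)$ and
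$$\Lambda_p(t_1,z_1)=\gamma s_0-bR^2=\gamma K_4R+bR^2.$$
Since $b+\gamma\ges1$, this exceeds $K_3R$ if $K_4$ is large. The condition $\e^2s_0\ge K_3$ also holds. Indeed, if $\alpha\le(\alpha_*+\alpha_0)/2$, then $s_*\asymp T$ and $\e^2T\ge cN^2$ with $c$ independent of $N$; otherwise $\e\ges1$ and $s_0\ge R$. Lemma \ref{cross} gives $M\asymp\e T^{-1/2}$, and $h\asymp R+bR^2$. This is \eqref{goal}.

\subsection{Behind the front}

We have shown that, for large $t$ and every $\vt$, $U(t,\cdot)\ges1$ at some point within bounded distance of $r_*(t,\vt)\ee(\vt)$. When $y$ is large this is part (ii). When $y$ is bounded it is Lemma \ref{fastlow}(ii) with $\zeta=0$, or Lemma \ref{slowlow} with $r=r_0$. By parabolic estimates, the bound extends to a neighbourhood of fixed size.

Given $\eta>0$, there is therefore $S$, independent of $t$ and $\vt$, such that
\begin{equation}\label{hair}
|U(t+s,r_*(t,\vt)\ee(\vt))-1|\le\eta\qquad\text{for all }s\ge S.
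\end{equation}
Far from the road, this follows by comparison with the classical Dirichlet problems in a large ball, with boundary values $0$ and $\max\{1,\sup U\}$. At bounded distance from the road, it follows from the locally uniform convergence to $1$ recalled in Section \ref{s:waves}, by comparison and invariance under translations in $x$.

The function $r_*(\cdot,\vt)$ is Lipschitz on $[1,\infty)$, uniformly in $\vt$. So a point with $\xi\le-L$ at time $T$ either lies in a fixed compact set, or equals $r_*(t,\vt)\ee(\vt)$ for some $t\in[t_0,T-cL]$. Now \eqref{hair} completes the proof of Theorem \ref{main}.\qed

\section{The profile of the front}\label{s:profile}

\begin{proof}[Proof of Theorem \ref{profile}]
Along a subsequence, the translates of $v$ converge to an entire solution $\hat v$ of the field equation in $\R^2$, and $0<\hat v<1$. Write $\Lambda=\Lambda_{p(\vt)}$, a linear function of $P=(t,z)$. By Theorem \ref{main} and \eqref{swap}, $\hat v\to1$ uniformly as $\Lambda\to-\infty$, and
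\begin{equation}\label{trap}
\hat v\asymp\min\{1+\Lambda^+,1/b\}\,e^{-\Lambda}
\end{equation}
for large $\Lambda$. By Harnack's inequality, on each set $\{\Lambda\ge-A\}$ the estimate \eqref{trap} holds and $\sup\hat v<1$. Parabolic estimates give $|\nabla\hat v|\les\hat v$ there. Choose $A$ so that, on $\{\Lambda\le-A\}$, $\hat v$ takes values in an interval $[1-\eta,1]$ where $f'<0$.

Fix a vector $P_0$ with $\Lambda(P_0)=0$. For $s\ge0$, put $P_s=P_0-s(0,p)/|p|^2$ and $\hat v^s=\hat v(\cdot+P_s)$. If $\hat v^s\ge\hat v$ on $\{\Lambda\ge-A\}$, the maximum principle extends this inequality to the whole space. By the bounds above, this happens for all large $s$. Let $\bar s\ge0$ be the least number such that it happens for all $s\ge\bar s$, and suppose $\bar s>0$.

We claim that $\inf_{\{\Lambda\ge-A\}}\hat v^{\bar s}/\hat v>1$. Otherwise the ratio tends to $1$ along a sequence $Q_j$ in this set. By Harnack's inequality for $\hat v^{\bar s}-\hat v$ and by \eqref{trap}, it also tends to $1$ along $Q_j+P$, for each $P$ with negative time component and $\Lambda(P)\ge0$. Given an integer $l$, choose $P$ so that $P+iP_{\bar s}$ has these properties for $0\le i\le l$. Then
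$$\hat v(Q_j+P+lP_{\bar s})/\hat v(Q_j+P)\to1.$$
But by \eqref{trap} this quotient is $\ges e^{l\bar s}/(1+l\bar s)$, a contradiction for large $l$.

The claim and the gradient bound allow us to decrease $\bar s$. Hence $\bar s=0$. Since $P_0$ is arbitrary, $\hat v$ depends only on $\Lambda$. It is therefore the travelling wave of the statement, which is unique, and so the whole sequence converges.
\end{proof}

\appendix
\section{Appendix: survival estimates}

We use the processes $\P^\pm$ with $p=p_*$, in the moving frame: $X_s-X_0=x_s-x_0\mp w(\pi/2)s$.

\begin{lemma}\label{walk}
Let $D>2$.
\begin{enumerate}
\item[(i)] Starting from $(X_0,y)$, the probability that $X\ge0$ at all entrances to the road before time $t\ge1$ is $\les(1+y+X_0^+)t^{-1/2}$.
\item[(ii)] Fix $\eta>0$. Let $R$ be large, and start from the road with $0\le X_0\le R$. There is a stopping time $\tau$ such that, with probability $\ges(1+X_0)/R$, we have $\tau\le\eta R^2$, the process is on the road at time $\tau$, $X_\tau\in[R,2R]$ and $\int_0^\tau\omega(X_s)ds\les1$.
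\end{enumerate}
\end{lemma}

\begin{proof}
Start from the road. By Section \ref{s:fk}, the values $S_j$ of $X$ at successive entrances form a centred nondegenerate random walk with exponential moments. Let $j_R$ be its exit index from $[0,R)$, and $\tau$ the corresponding time. We use the standard gambler's ruin and Green function estimates for such walks (see \cite{LL,Sp}). For $0\le S_0<R$ and $i\ge0$,
$$\P(S_{j_R}\ge R)\asymp\frac{1+S_0}R,\qquad\E\,\#\{j<j_R:\ S_j\in[i,i+1)\}\les1+S_0.$$
By Wald's identity, $\E\tau\les(1+S_0)R$. Taking $R=\sqrt t$ proves (i) from the road. From a general point, the first entrance has mean time $\les1+y$, and $X^+$ then has mean $\les1+y+X_0^+$. This proves (i).

For (ii), an overshoot beyond $2R$ has exponentially small probability, and $\P(\tau>LR^2)\les(1+S_0)/(LR)$. By the Markov property at the end of each cycle and the exponential moments of the cycles,
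$$\E\Big[\int_0^\tau\omega(X_s)ds;\ S_{j_R}\ge R\Big]\les\E\sum_{j<j_R}\omega(S_j)\frac{1+S_j}R\les\frac{1+S_0}R\sum_{i\ge1}i^{1-k}.$$
The series converges. Markov's inequality proves (ii) with a large constant $L$ in place of $\eta$.

For general $\eta$, apply this first at the scale $\eta'R$, where $L\eta'^2\le\eta/2$; omit this step if $X_0\ge\eta'R$. By Donsker's theorem, with probability $\ges1$ the process then reaches $[R,2R]$ at an entrance to the road within time $\eta R^2/2$, staying above $\eta'R/4$. This adds $O(R^{2-k})$ to the integral.
\end{proof}

Now let $D\le2$, and write $z=(X,y)$. Let $\theta=a'$ under $\P^+$ and $\theta=a$ under $\P^-$. Let $\tau_0$ be the hitting time of $\{X=0\}$ if $D=2$, and of $\{Xy=0\}$ if $D<2$. Let $\mc A_R$ be the event that $\max\{X,Y\}\ge R$ at some time before $\tau_0$.

\begin{lemma}\label{wedge}
\begin{enumerate}
\item[(i)] For $X>0$, we have $\P_z(\mc A_R)+\P_z(\tau_0>R^2)\les((1+|z|)/R)^\theta$.
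\item[(ii)] Given $K$, there are $r_0$ and $L$ such that the following holds if $r_0\le r\le R/2K$ and $X,y\in[r/K,Kr]$. With probability $\ges(r/R)^\theta$, the process reaches $[R/L,LR]^2$ before time $\min\{\tau_0,LR^2\}$, along a path on which $X_s\ges|Z_s|^{1/2}$ and $\int\omega(X_s)ds\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=|z|(\sin\varphi,\cos\varphi)$. Choose $0<\eta<\min\{\theta,1\}/2$ with $k':=k(1-\eta)>2$. Consider the harmonic functions
$$h_0=|z|^\theta\sin(\theta\varphi),\qquad h_1=|z|^{\theta-\eta}\sin((\theta-\eta)\varphi+\eta).$$
In the quadrant, $h_1\asymp|z|^{\theta-\eta}$. If $D=2$ then $h_0\asymp X|z|^{\theta-1}$, and if $D<2$ then $h_0=2Xy$.

When $D=2$, extend each function $g$ on the field to the road by $g-g_y/\nu$, so that the exchange condition holds. The generator $\mc L$ equals $\Delta$ in the field. On the road,
$$\mc Lg=\frac\mu\nu\Big(g_y\pm\tan\frac{\sigma\pi}2\,g_X\Big)+O(|\nabla^2g|+|\nabla^3g|).$$
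For $g=|z|^s\sin(s\varphi+\varphi_0)$, the bracket equals
$$-sX^{s-1}\,\frac{\cos((s\pm\sigma)\pi/2+\varphi_0)}{\cos(\sigma\pi/2)}.$$
Since $\theta\pm\sigma=1$, on the road and for large $X$ we obtain
\begin{equation}\label{gen}
\mc Lh_0=O(X^{\theta-2}),\qquad\mc Lh_1\le-cX^{\theta-\eta-1}.
\end{equation}

(i) For $D<2$, these are the classical estimates for Brownian motion in a quadrant. Let $D=2$, $h=h_0+h_1$ and $Q=X^2+5(\nu/\mu)Xy$. For a large constant $K_5$, on $\{K_5\le X\le R,\ y\le R\}$,
\begin{equation}\label{test}
\mc Lh\le0,\qquad\mc LQ\ge1,\qquad\mc L(y^2)\le2,\qquad0\le Q\les R^{2-\theta}h.
\end{equation}
Translate the absorbing line to $X=K_5$, and let $\tau$ be the exit time from this rectangle. Dynkin's formula gives, in turn,
$$\E h(Z_\tau)\le h(z),\qquad\E\tau\le\E Q(Z_\tau)\les R^{2-\theta}h(z),\qquad R^2\,\P(Y_\tau=R)\le y^2+2\E\tau.$$
Since $h\ges R^\theta$ on $X=R$, (i) follows.

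(ii) Let $\underline h=h_0-K_6h_1$ with $K_6$ large, and stop the process when $\underline h\le0$ or $\max\{X,Y\}=R$. Call this time $\tau$. Before $\tau$, $|Z_s|$ is large and $X_s\ges|Z_s|^{1-\eta}$; if $D<2$, the road is not reached. By \eqref{gen}, $\underline h(Z_s)$ is a submartingale up to $\tau$. For $r_0$ large it starts from a value $\ges r^\theta$. With $\mc A'=\{\underline h(Z_\tau)>0\}\subset\mc A_R$, we get
$$\E[h_0(Z_\tau);\mc A']\ges r^\theta.$$
By (i), exit points with $X<R/L_1$ contribute $\les r^\theta/L_1$. If $D<2$, so do those with $y<R/L_1$. For $L_1$ large, the remaining part of $\mc A'$ has probability $\ges(r/R)^\theta$. Again by (i), we may also require $\tau\le LR^2/2$.

We next bound the integral. By (i), from any point of $\{|z|\le\varrho\}$, $\varrho\ge2$, the process is absorbed within time $C\varrho^2$ with probability at least $1/2$. Hence the expected time spent in this set before $\tau_0$ is at most
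$$\E\min\{\tau_0,\varrho^2\}+C\varrho^2\,\P(\tau_0>\varrho^2)\les r^\theta\varrho^{2-\theta}\log\varrho.$$
The Markov property and (i) then give
$$\E\Big[\int_0^\tau\omega(X_s)ds;\ \mc A'\Big]\les\sum_{\varrho=2,4,\dots}\varrho^{-k'}\,r^\theta\varrho^{2-\theta}\log\varrho\,\Big(\frac\varrho R\Big)^\theta\les\Big(\frac rR\Big)^\theta.$$
By Markov's inequality, we may require the integral to be at most $L/2$.

If $D=2$, the exit point may still be close to the road. From there, $Y$ reaches $R/L$ after a mean time $O(1+R^2/L^2)$, of which $O(1+R/L)$ is spent on the road. For $L\gg L_1$, with probability at least $1/2$ this takes less than time $R^2$ and moves $X$ by less than $R/2L_1$. It adds $O(R^{2-k})$ to the integral.
\end{proof}

\begin{lemma}\label{wmass}
If $D=2$ then, for $t\ge1$,
$$\av{V_*}(t)\les t^{-a'/2},\qquad\int_t^{2t}\!\!\int_\R u\,e^X(\sqrt t+X^+)\,dx\,ds\les t^{1-a'/2}.$$
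\end{lemma}

\begin{proof}
Consider the forward process, normalised to have initial mass one, with killing time $\tau_\partial$. Let $M(t)=\P(\tau_\partial>t)\asymp\av{V_*}(t)$ and $\tilde X=X+10\log(2+s)$. Since $V_*\les e^X$, the bound \eqref{apriori} gives
\begin{equation}\label{deep}
\int_0^\infty\av{(1+y)^2V_*\1_{\{\tilde X\le K_5+1\}}}\,ds<\infty.
\end{equation}
Let $t$ be large and $R=\sqrt t$. Let $\tau$ be the minimum of $t$, $\tau_\partial$ and the first time when $\max\{\tilde X,Y\}=R$. At the killing time, $Z$ denotes the last position.

We repeat the argument following \eqref{test}, with $\theta=a'<1$. We evaluate $h$ and $Q$ at $(\tilde X,y)$, and multiply them by a smooth cutoff $\chi(\tilde X)$ equal to $0$ below $K_5$ and to $1$ above $K_5+1$. By \eqref{deep}, the region $\tilde X\le K_5+1$ contributes $O(1)$ to Dynkin's formula. The motion of the frame adds $10(2+s)^{-1}\partial_X$ to the generator. Since $|\partial_Xh|\les1$ and $\partial_XQ\ge0$, we obtain
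$$\E[\chi h]\les\Gamma(t):=1+\int_0^t\frac{M(s)}{2+s}\,ds,\qquad\E\tau\les1+\E[\chi Q]\les R^{2-a'}\Gamma(t),$$
where the functions are evaluated at time $\tau$. Also $\E Y_\tau^2\les1+\E\tau$. Therefore
$$M(t)\le\P(\tau<\tau_\partial)\les t^{-a'/2}\,\Gamma(t).$$
By Gronwall's lemma $\Gamma$ is bounded, which proves the first estimate.

The second integral is a constant times the expected integral of $\sqrt t+X^+$ over the times in $[t,2t]$ spent alive on the road. This vanishes unless $\tau<\tau_\partial$, and $X_\tau\le\sqrt t$. Over the interval $[\tau,\tau+2t]$, the time spent on the road has conditional second moment $\les t$, because the Brownian local time does. By \eqref{gauss}, the same holds for the maximal displacement of $X$. The Cauchy-Schwarz inequality bounds the integral by $Ct\,\P(\tau<\tau_\partial)\les t^{1-a'/2}$.
\end{proof}

\end{document}
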